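\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\Law}{Law}

\begin{document}

\title{Backward martingale transport in the plane: short proofs of the
  characterization and uniqueness theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  For the cost $c(x,y)=(x_1-y_1)(x_2-y_2)$ and a backward martingale
  constraint, Kramkov and Xu characterized optimal transport plans by
  maximal monotone sets and found conditions under which the optimal
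  plan is unique and comes from a map. We give short self-contained
  proofs of both theorems, with unchanged hypotheses and
  conclusions. The first-order condition follows from the
  Cauchy--Schwarz inequality, the maximal monotone set is given by an
  explicit formula, and uniqueness is reduced to a comparison of two
  points.
\end{abstract}

\begin{description}
\item[Keywords:] martingale optimal transport, maximal monotone set,
  Lipschitz extension.
\item[AMS Subject Classification (2020):] 60G42, 49Q22, 47H05.
\end{description}

\section{Introduction}

Let $\nu$ be a Borel probability measure on $\R^2$ with finite second
moment. Write $\Gamma(\nu)$ for the set of laws $\gamma(dx,dy)$ of
one-step martingales in $\R^2$ with terminal law $\nu$. Thus
$\gamma(\R^2,dy)=\nu(dy)$ and $\gamma(y|x)=x$, where
$\gamma(\cdot|x)$ is the conditional expectation given $x$. We
consider the problem
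\begin{equation}
  \label{eq:plan}
  \text{minimize}\quad \int c(x,y)\,d\gamma \quad\text{over}\quad
  \gamma\in\Gamma(\nu),
\end{equation}
where $c(x,y)=(x_1-y_1)(x_2-y_2)$. Kramkov and Xu~\cite{KX} used it to
study the Rochet--Vila version~\cite{RV} of Kyle's model of insider
trading~\cite{Kyle}. They single out two main results. The first,
\cite[Theorem~2.2]{KX}, gives the existence of optimal plans and
characterizes their supports. The second, \cite[Theorem~4.6]{KX}, is a
uniqueness theorem of Brenier type. They appear below in full as
Theorems~\ref{th:plan} and~\ref{th:map}.

In~\cite{KX}, the first theorem is obtained by computing a perturbed
plan with the Bayes formula, expanding its cost, applying a density
theorem in the Wasserstein space, and separating two envelopes of
hyperbolas. The second rests on a long appendix that follows the
singular curves of the dual potential through nested curved
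triangles. Kramkov and S\^{\i}rbu extended the theory to all
dimensions. Their characterization~\cite{KS1} keeps the perturbation
computation and the density theorem, and gets the monotone set from a
minimality theorem for Fitzpatrick functions. Their uniqueness
result~\cite{KS3} uses a refinement~\cite{KS2} of
Zaj\'{\i}\v{c}ek's theorem~\cite{Z} on the singularities of convex
functions. Related results on Bayesian persuasion assume a compact
state space~\cite{DK} or a density~\cite{MS}.

We replace these tools with three observations.
\begin{enumerate}
\item A coupling with drift $h$ can be made a martingale at an extra
  cost of at most $\frac12\|h\|^2$. A perturbation of size $\epsilon$
  creates a drift of order $\epsilon$, by the Cauchy--Schwarz
  inequality. Hence the constraint may be ignored to first order, and
  the corrected plan is never computed (Lemmas~\ref{lem:drift}
  and~\ref{lem:ab}).
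\item After a rotation of the axes, the first-order condition is a
  bound by a Euclidean distance. The triangle inequality then shows
  that the explicit formula~\eqref{eq:f} defines the required maximal
  monotone set (Lemma~\ref{lem:bc}).
\item Singular curves need not be constructed. If two points both
  have minimizers in each of two fixed squares, then the sum of two
  minimality inequalities bounds the slope between them
  (Lemma~\ref{lem:sing}).
\end{enumerate}
Besides basic measure theory, we use only Prokhorov's theorem and the
separation of convex sets in the plane.

Several ideas are borrowed. The order of the implications in
Theorem~\ref{th:plan}, the idea of pooling a small mass, the use of
compactness for existence, and the weak duality argument of
Lemma~\ref{lem:weak} are those of~\cite{KX}. The description of
monotone sets as rotated Lipschitz graphs is due to Minty~\cite{Minty}
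and is recalled in~\cite{KS1}. Formula~\eqref{eq:f} is McShane's
extension~\cite{McShane}, with hyperbolas in place of cones. Sorting
singular points into countably many classes is a standard device,
applied to the present problem in~\cite{KS2}. Lemma~\ref{lem:diff}
combines the description of the domain of the potential
from~\cite{KX} with Danskin's envelope argument~\cite{Danskin}. All of
these steps are proved below. We do not treat the other results
of~\cite{KX}, or the higher dimensions and weaker regularity
assumptions of~\cite{KS1,KS3}.

Section~\ref{sec:plans} deals with plans, Section~\ref{sec:dual}
records the resulting duality, and Section~\ref{sec:maps} deals with
maps.

\section{Optimal plans}
\label{sec:plans}

A set $G\subset\R^2$ is \emph{monotone} if $c\geq0$ on $G\times G$. Let
$\M$ be the collection of monotone sets that are maximal under
inclusion. Such sets are closed, since closure preserves
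monotonicity. For $G\in\M$ and $y\in\R^2$ put
\[
  \phi_G(y)=\inf_{z\in G}c(z,y),\qquad
  \Arg_G(y)=\{x\in G: c(x,y)\leq c(z,y)\text{ for all }z\in G\}.
\]
The function $\phi_G$ is upper semi-continuous, and the graph
$\{(x,y):x\in\Arg_G(y)\}$ is closed. Monotonicity and maximality give,
respectively,
\begin{equation}
  \label{eq:sign}
  \phi_G=0 \text{ on } G,\qquad
  -\infty\leq\phi_G<0 \text{ outside } G.
\end{equation}

\begin{Theorem}[Kramkov and Xu]
  \label{th:plan}
  Problem~\eqref{eq:plan} has a solution. For $\gamma\in\Gamma(\nu)$,
  each of the following properties implies the other two.
  \begin{enumerate}
  \item[\rm(a)] $\gamma$ solves~\eqref{eq:plan}.
  \item[\rm(b)] Any $(x^0,y^0),(x^1,y^1)\in\supp\gamma$ satisfy
    \begin{equation}
      \label{eq:two}
      (1-t)c(x^0,y^0)+tc(x^1,y^1)\leq t(1-t)c(y^0,y^1),\quad t\in[0,1].
    \end{equation}
  \item[\rm(c)] For some $G\in\M$, the inequality
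    $c(x,y)\leq\phi_G(y)$ holds on $\supp\gamma$.
  \end{enumerate}
  Every $G$ as in {\rm(c)} contains the support of the $x$-marginal of
  $\gamma$, and
  \begin{equation}
    \label{eq:contact}
    c(x,y)=\phi_G(y)=\min_{z\in G}c(z,y),\quad (x,y)\in\supp\gamma.
  \end{equation}
\end{Theorem}

The proof consists of five lemmas. Let $V$ be the infimum
in~\eqref{eq:plan}.

\begin{Lemma}
  \label{lem:exist}
  The value $V$ is attained.
\end{Lemma}

\begin{proof}
  The set $\Gamma(\nu)$ contains the plan with $x=y$. By Jensen's
  inequality,
  \[
    \sup_{\gamma\in\Gamma(\nu)}\int(|x|^2-K)^+d\gamma
    \leq\int(|y|^2-K)^+d\nu\to0,\quad K\to\infty.
  \]
  Thus $|x|^2+|y|^2$ is uniformly integrable over $\Gamma(\nu)$. By
  Prokhorov's theorem, some minimizing sequence converges weakly, and
  by uniform integrability, the integrals of continuous functions of
  at most quadratic growth converge along it. Apply this to
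  $g(x)(y-x)$, with $g$ bounded and continuous, and to $c$. The limit
  belongs to $\Gamma(\nu)$ and has cost $V$.
\end{proof}

The next estimate bounds what can be gained by violating the
martingale constraint.

\begin{Lemma}
  \label{lem:drift}
  Let $\pi(dx,dy)$ be a probability measure with finite second moment
  and $y$-marginal $\nu$, and let $h(x)=\pi(y-x|x)$. Then
  \[
    \int c\,d\pi\geq V-\frac12\int|h|^2d\pi .
  \]
\end{Lemma}

\begin{proof}
  Put $x'=x+h(x)=\pi(y|x)$. By the tower property, the law of $(x',y)$
  under $\pi$ is in $\Gamma(\nu)$. We have $y-x=(y-x')+h(x)$, and both
  components of $y-x'$ are orthogonal in $L^2(\pi)$ to functions of
  $x$. Therefore
  \[
    \int c(x,y)\,d\pi=\int c(x',y)\,d\pi+\int h_1h_2\,d\pi
    \geq V-\frac12\int|h|^2d\pi. \qedhere
  \]
\end{proof}

\begin{Lemma}
  \label{lem:ab}
  Property {\rm(a)} implies {\rm(b)}.
\end{Lemma}

\begin{proof}
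  Let $B^i$ be the ball of radius $\delta>0$ around
  $(x^i,y^i)\in\supp\gamma$, let $\gamma^i$ be the normalized
  restriction of $\gamma$ to $B^i$, and put
  \[
    \eta=(1-t)\gamma^0+t\gamma^1,\qquad m=\int y\,d\eta .
  \]
  Then $\eta\leq K\gamma$ for some constant $K$. The law $\zeta$ of
  $(m,y)$ under $\eta$ is a martingale law with the same $y$-marginal
  as $\eta$. For $0<\epsilon\leq1/(2K)$,
  \[
    \pi=\gamma-\epsilon\eta+\epsilon\zeta
  \]
  is a probability measure with $y$-marginal $\nu$, and
  $\eta\leq K\gamma\leq2K\pi$. In particular, $h(x)=\pi(y-x|x)$ is
  square integrable under $\gamma$ and $\eta$. The martingale laws
  $\gamma$ and $\zeta$ both integrate $\ip{h(x)}{y-x}$ to zero, so
  \[
    \|h\|^2_{L^2(\pi)}=\int\ip{h}{y-x}\,d\pi
    =-\epsilon\int\ip{h}{y-x}\,d\eta
    \leq C\epsilon\,\|h\|_{L^2(\pi)},
  \]
  where $C=\sqrt{2K}\,\|y-x\|_{L^2(\eta)}$ does not depend on
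  $\epsilon$. Hence $\|h\|_{L^2(\pi)}\leq C\epsilon$. Since
  $\int c\,d\gamma=V$, Lemma~\ref{lem:drift} gives
  \[
    \epsilon\int\bigl(c(x,y)-c(m,y)\bigr)d\eta
    =V-\int c\,d\pi\leq\tfrac12C^2\epsilon^2 .
  \]
  Dividing by $\epsilon$ and letting $\epsilon\to0$, we get
  $\int c(x,y)\,d\eta\leq\int c(m,y)\,d\eta$. Now let
  $\delta\to0$. The left side tends to the left side
  of~\eqref{eq:two}. As $m\to(1-t)y^0+ty^1$, the right side tends to
  \[
    \bigl((1-t)t^2+t(1-t)^2\bigr)c(y^0,y^1)=t(1-t)c(y^0,y^1). \qedhere
  \]
\end{proof}

\begin{Lemma}
  \label{lem:bc}
  Property {\rm(b)} implies {\rm(c)}.
\end{Lemma}

\begin{proof}
  We write points of the plane as $(u+v,u-v)$, so that
  \begin{equation}
    \label{eq:rot}
    c\bigl((u+v,u-v),(u'+v',u'-v')\bigr)=(u-u')^2-(v-v')^2 .
  \end{equation}
  By~\eqref{eq:two} with $t=0$, we have $c\leq0$ on $\supp\gamma$. For
  $p=(x,y)\in\supp\gamma$ define $u_p$, $v_p$, $r_p$, and a
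  $1$-Lipschitz function $\rho_p$ on $\R$ by
  \[
    y=(u_p+v_p,u_p-v_p),\qquad r_p=\sqrt{-c(x,y)},\qquad
    \rho_p(s)=\sqrt{(s-u_p)^2+r_p^2}.
  \]
  For $p,q\in\supp\gamma$, inequality~\eqref{eq:two} divided by
  $t(1-t)$ yields
  \[
    (v_p-v_q)^2\leq(u_p-u_q)^2+
    \inf_{0<t<1}\Bigl(\frac{r_p^2}{t}+\frac{r_q^2}{1-t}\Bigr)
    =(u_p-u_q)^2+(r_p+r_q)^2 .
  \]
  The right side is the squared distance between $(u_p,r_p)$ and
  $(u_q,-r_q)$. The triangle inequality with the intermediate point
  $(s,0)$ gives
  \[
    v_q-\rho_q(s)\leq v_p+\rho_p(s),\quad s\in\R .
  \]
  Consequently, the function
  \begin{equation}
    \label{eq:f}
    f(s)=\sup_{q\in\supp\gamma}\bigl(v_q-\rho_q(s)\bigr),\quad s\in\R,
  \end{equation}
  is finite, is $1$-Lipschitz, and satisfies $|f-v_p|\leq\rho_p$ for
  every $p\in\supp\gamma$.

  Let $G$ consist of the points $z(s)=(s+f(s),s-f(s))$, $s\in\R$. It
  is monotone by~\eqref{eq:rot}. It is maximal, because a point
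  $w=(u+v,u-v)\notin G$ has $c(z(u),w)=-(f(u)-v)^2<0$. Finally, for
  $p=(x,y)\in\supp\gamma$ and $s\in\R$,
  \[
    c(z(s),y)=(s-u_p)^2-(f(s)-v_p)^2\geq(s-u_p)^2-\rho_p(s)^2=c(x,y).
    \qedhere
  \]
\end{proof}

\begin{Lemma}
  \label{lem:weak}
  If $\gamma\in\Gamma(\nu)$ and $G\in\M$, then
  $\int\phi_G\,d\nu\leq\int c\,d\gamma$. In the case of equality,
  $x\in\Arg_G(y)$ for all $(x,y)\in\supp\gamma$.
\end{Lemma}

\begin{proof}
  For $z\in G$ we have $\phi_G(y)-c(x,y)\leq c(z,y)-c(x,y)$. The right
  side is integrable and affine in $y$, so its conditional expectation
  given $x$ is $c(z,x)$. Letting $z$ run through a countable dense
  subset of $G$, we get
  \[
    \gamma\bigl(\phi_G(y)-c(x,y)\,\big|\,x\bigr)\leq\phi_G(x)\leq0,
    \quad\gamma\text{-a.s.}
  \]
  Integration proves the inequality. Equality forces $\phi_G(x)=0$,
  that is, $x\in G$, almost surely. Then $c(x,y)-\phi_G(y)$ is almost
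  surely nonnegative and has zero integral, so $x\in\Arg_G(y)$ almost
  surely. The graph of $\Arg_G$ is closed and therefore contains
  $\supp\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:plan}]
  Lemmas~\ref{lem:exist}, \ref{lem:ab}, and~\ref{lem:bc} give
  existence and (a)$\Rightarrow$(b)$\Rightarrow$(c). If $G$ is as
  in~(c), then integration and Lemma~\ref{lem:weak} give
  \begin{equation}
    \label{eq:chain}
    V\leq\int c\,d\gamma\leq\int\phi_G\,d\nu\leq V .
  \end{equation}
  This proves~(a). The equality case of Lemma~\ref{lem:weak}
  gives~\eqref{eq:contact} and shows that the $x$-marginal of $\gamma$
  is concentrated on the closed set $G$.
\end{proof}

\section{Duality}
\label{sec:dual}

The uniqueness theorem refers to the dual problem
\begin{equation}
  \label{eq:dual}
  \text{maximize}\quad\int\phi_G\,d\nu\quad\text{over}\quad G\in\M .
\end{equation}

\begin{Corollary}
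  \label{cor:dual}
  Problem~\eqref{eq:dual} has a solution and its value is $V$. If
  $\gamma$ solves~\eqref{eq:plan} and $G$ solves~\eqref{eq:dual}, then
  $x\in\Arg_G(y)$ for all $(x,y)\in\supp\gamma$.
\end{Corollary}

\begin{proof}
  The value is at most $V$ by Lemma~\ref{lem:weak}, and the set $G$
  in~\eqref{eq:chain} attains $V$. Any pair of solutions thus falls
  under the equality case of that lemma.
\end{proof}

\section{Optimal maps}
\label{sec:maps}

Let $Y=(Y_1,Y_2)$ be a random variable with law $\nu$, and let
$\mathcal{X}(Y)$ be the set of $Y$-measurable $X=(X_1,X_2)$ with
$\E(Y|X)=X$. Almost surely equal variables are identified. The map
problem is to
\begin{equation}
  \label{eq:map}
  \text{minimize}\quad\E\,c(X,Y)\quad\text{over}\quad X\in\mathcal{X}(Y).
\end{equation}
Its value is at least $V$, since $\Law(X,Y)\in\Gamma(\nu)$ for
$X\in\mathcal{X}(Y)$.

Let $\cD$ consist of the graphs of functions $g$, defined on a closed
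interval that may be a single point, such that for some $K>0$,
\[
  K^{-1}(t-s)\leq g(s)-g(t)\leq K(t-s),\quad s<t .
\]
A measure is \emph{$\cD$-regular} if it vanishes on every member of
$\cD$. At a point $y$ where a function $\phi$ is differentiable, we
put
\[
  D^c\phi(y)=\Bigl(y_1-\frac{\partial\phi}{\partial y_2}(y),\;
  y_2-\frac{\partial\phi}{\partial y_1}(y)\Bigr).
\]

\begin{Theorem}[Kramkov and Xu]
  \label{th:map}
  Assume that $\nu$ is $\cD$-regular and that $Y_1$ and $Y_2$ have
  atomless laws. Let $G$ be any solution of~\eqref{eq:dual}. Then,
  almost surely, $\phi_G$ is finite near $Y$ and differentiable at
  $Y$. The only solution of~\eqref{eq:map} is $X=D^c\phi_G(Y)$, and
  the only solution of~\eqref{eq:plan} is $\Law(X,Y)$. The law of $X$
  is again $\cD$-regular, and $X_1$ and $X_2$ have atomless laws.
\end{Theorem}

We need two lemmas, valid for every $G\in\M$. We drop the index $G$
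from $\phi_G$ and $\Arg_G$. The relations $\leq$ and $<$ between
points are understood to hold in both coordinates. A monotone set is
totally ordered by $\leq$. An \emph{axial} line is a horizontal or a
vertical one. We shall twice use the identity
\begin{equation}
  \label{eq:vert}
  c(z,y)-c(x,y)=(t-y_1)(z_2-x_2)\quad\text{if } x_1=z_1=t .
\end{equation}

\begin{Lemma}
  \label{lem:sing}
  The points $y$ for which $\Arg(y)$ has more than one element are
  covered by countably many axial lines and members of $\cD$.
\end{Lemma}

\begin{proof}
  Let $x\leq z$ be distinct elements of $\Arg(y)$. If $x_1=z_1=t$,
  then $y_1=t$ by~\eqref{eq:vert}. Only countably many $t$ can occur,
  because the intervals $(x_2,z_2)$ arising from different $t$ are
  disjoint, by the monotonicity of $G$. The case $x_2=z_2$ is
  symmetric.

  If $x<z$, then for some $p\in\mathbb{Q}^2$ and some integer
  $n\geq1$, the point $y$ lies in
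  \[
    S=\bigl\{w:\Arg(w)\text{ meets both } p-[\tfrac1n,n]^2
    \text{ and } p+[\tfrac1n,n]^2\bigr\}.
  \]
  It is enough to cover $S$ by a member of $\cD$. Take any $y,w\in S$.
  Choose $x\in\Arg(y)$ in the lower square and $z\in\Arg(w)$ in the
  upper one. Then
  \begin{align*}
    0&\leq\bigl(c(z,y)-c(x,y)\bigr)+\bigl(c(x,w)-c(z,w)\bigr)\\
     &=(z_1-x_1)(w_2-y_2)+(z_2-x_2)(w_1-y_1).
  \end{align*}
  As $z_i-x_i\in[2/n,2n]$, this says that
  $y_2-w_2\leq\lambda(w_1-y_1)$ for some
  $\lambda\in[n^{-2},n^2]$. Exchanging $y$ and $w$ gives the opposite
  inequality, with another $\lambda$ in the same interval. Hence
  \[
    n^{-2}(w_1-y_1)\leq y_2-w_2\leq n^2(w_1-y_1),
    \quad y,w\in S,\ y_1\leq w_1 .
  \]
  Thus $S$ is the graph of a function with slopes in
  $[-n^2,-n^{-2}]$. Extending this function by continuity to the
  closure of its domain, and linearly across the gaps, we obtain a
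  member of $\cD$.
\end{proof}

\begin{Lemma}
  \label{lem:diff}
  For $y$ outside at most four axial lines, $\Arg(y)=\{x\}$ implies
  that $\phi$ is finite near $y$, is differentiable at $y$, and
  satisfies $D^c\phi(y)=x$.
\end{Lemma}

\begin{proof}
  Let $\alpha_i$ and $\beta_i$ be the infimum and the supremum of
  $z_i$ over $z\in G$. We exclude the lines $y_i=\alpha_i$ and
  $y_i=\beta_i$, $i=1,2$.

  Suppose that $y_1<\alpha_1$. For every $s<y_2$ the point $(y_1,s)$
  is outside $G$, so by~\eqref{eq:sign} some $z\in G$ has
  $z_2<s$. Then $\phi(y)\leq c(z,y)\leq(\alpha_1-y_1)(s-y_2)$. As
  $s\to-\infty$, this contradicts $\phi(y)=c(x,y)$. By symmetry,
  $\alpha_i<y_i<\beta_i$ for $i=1,2$. Since $G$ is totally ordered, it
  contains points $a<y<b$.

  Let $a<w<b$. A point $z\in G$ outside the compact set
  $G_0=\{z\in G:a\leq z\leq b\}$ satisfies $z\leq a$ or $z\geq b$, and
  so $c(z,w)>0$. By~\eqref{eq:sign}, some $z\in G$ has
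  $c(z,w)\leq0$. Hence $\phi(w)$ is attained at a point
  $x(w)\in G_0$. The graph of $\Arg$ is closed and $\Arg(y)=\{x\}$, so
  $x(w)\to x$ as $w\to y$. Now
  \[
    c(x(w),w)-c(x(w),y)\leq\phi(w)-\phi(y)\leq c(x,w)-c(x,y),
  \]
  and both bounds equal
  $(y_2-x_2)(w_1-y_1)+(y_1-x_1)(w_2-y_2)+o(|w-y|)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:map}]
  By assumption, $\nu$ vanishes on axial lines and on members of
  $\cD$. The exceptional sets of Lemmas~\ref{lem:sing}
  and~\ref{lem:diff} are therefore $\nu$-null. Let $\gamma$ be an
  optimal plan. By Corollary~\ref{cor:dual} and these lemmas, for
  $\gamma$-almost all $(x,y)$ the function $\phi$ is finite near $y$
  and differentiable at $y$, and $x=D^c\phi(y)$. Thus
  $X=D^c\phi(Y)$ is well defined. It is $Y$-measurable, as derivatives
  are limits of difference quotients of the Borel function $\phi$, and
  \[
    \gamma=\Law(X,Y),\qquad X\in\Arg(Y)\ \text{a.s.}
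  \]
  So the optimal plan is unique, $X\in\mathcal{X}(Y)$, and $X$ has
  cost $V$. Any other optimal map $X'$ has cost $V$ as well. Then
  $\Law(X',Y)=\gamma$, whence $X'=D^c\phi(Y)=X$.

  Next we show that the law of $X$ has no atom at any $r\in G$. The
  set $C=\{y:r\in\Arg(y)\}$ contains $r$. It is convex, because
  $c(z,y)-c(r,y)$ is affine in $y$. It misses the open quadrant
  $\{y>r\}$, because $c(r,y)=\phi(y)\leq0$ on $C$. Separating these
  two convex sets, we find a nonzero vector $e\geq0$ with
  $\ip{e}{y-r}\leq0$ on $C$. The variable
  $\ip{e}{Y-X}1_{\{X=r\}}$ is then nonpositive, and its mean is zero
  by the martingale property. So on $\{X=r\}$ the point $Y$ lies
  almost surely on the line $\ip{e}{y-r}=0$. This line is axial or has
  negative slope, and thus is $\nu$-null. Hence $\PP(X=r)=0$. Since
  $X\in G$ and a member of $\cD$ meets $G$ at most once, the law of
  $X$ is $\cD$-regular.

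  Finally, fix $t\in\R$. Let $x\in\Arg(y)$ be a point of
  $G\cap\{z_1=t\}$ that is neither its highest nor its lowest
  point. Then~\eqref{eq:vert} is nonnegative for values of $z_2-x_2$
  of both signs, which forces $y_1=t$. The highest and the lowest
  points, if they exist, are not atoms of the law of $X$. Therefore
  $\PP(X_1=t)\leq\PP(Y_1=t)=0$. The argument for $X_2$ is symmetric.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Danskin} J.~M. Danskin. The theory of max-min, with
  applications. \emph{SIAM J. Appl. Math.}, 14:641--664, 1966.

\bibitem{DK} P.~Dworczak and A.~Kolotilin. The persuasion
  duality. arXiv:1910.11392, 2019.

\bibitem{KS1} D.~Kramkov and M.~S\^{\i}rbu. Backward martingale
  transport and Fitzpatrick functions in pseudo-Euclidean
  spaces. \emph{Ann. Appl. Probab.}, 34(1B):1571--1599, 2024.

\bibitem{KS2} D.~Kramkov and M.~S\^{\i}rbu. Singularities of
  Fitzpatrick and convex functions. \emph{J. Convex Anal.},
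  31(3):827--846, 2024.

\bibitem{KS3} D.~Kramkov and M.~S\^{\i}rbu. Backward martingale
  transport maps and equilibrium with insider. arXiv:2304.08290, 2023.

\bibitem{KX} D.~Kramkov and Y.~Xu. An optimal transport problem with
  backward martingale constraints motivated by insider
  trading. \emph{Ann. Appl. Probab.}, 32(1):294--326, 2022. Preprint
  on arXiv, June 2019.

\bibitem{Kyle} A.~S. Kyle. Continuous auctions and insider
  trading. \emph{Econometrica}, 53:1315--1335, 1985.

\bibitem{MS} S.~Malamud and A.~Schrimpf. Persuasion by dimension
  reduction. arXiv:2110.08884, 2021.

\bibitem{McShane} E.~J. McShane. Extension of range of
  functions. \emph{Bull. Amer. Math. Soc.}, 40:837--842, 1934.

\bibitem{Minty} G.~J. Minty. Monotone (nonlinear) operators in Hilbert
  space. \emph{Duke Math. J.}, 29:341--346, 1962.

\bibitem{RV} J.-C. Rochet and J.-L. Vila. Insider trading without
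  normality. \emph{Rev. Econ. Stud.}, 61:131--152, 1994.

\bibitem{Z} L.~Zaj\'{\i}\v{c}ek. On the differentiation of convex
  functions in finite and infinite dimensional
  spaces. \emph{Czechoslovak Math. J.}, 29:340--348, 1979.

\end{thebibliography}

\end{document}
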